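\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}

\title{The $1$-Eigenspace for closed subgroups of $\GL_n(\Z_\ell)$}
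\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any closed subgroup of $\GL_n(\Z_\ell)$, and call $1$-Eigenspace of a matrix its group of fixed points in $(\Q_\ell/\Z_\ell)^n$. We show that a finite procedure, applied to the Lie algebra of $G$ and to one finite quotient of $G$, yields the Haar measures of all subsets of $G$ on which the $1$-Eigenspace has a prescribed structure. This extends a theorem of Lombardo and Perucca on open subgroups of $\GL_2(\Z_\ell)$ and of the normalizers of its Cartan subgroups. The main tool is an exact linearization, which does not require $G$ to be algebraic. We determine the exponents in the formulas for open subgroups of $\GL_n(\Z_\ell)$, of $\GSp_{2g}(\Z_\ell)$ and of normalizers of Cartan subgroups, and we show that in general the shape of the formulas cannot be simplified.
\end{abstract}

\maketitle

\section{Introduction}

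Let $\ell$ be a prime number and let $G$ be a closed subgroup of $\GL_n(\Z_\ell)$, with its Haar measure of total mass one. The example to keep in mind is the image of the $\ell$-adic representation of an abelian variety over a number field. Matrices over $\Z_\ell$ act on $(\Q_\ell/\Z_\ell)^n$, and we take their kernels in this group. As in \cite{LP1}, we call $\ker(M-I)$ the \emph{$1$-Eigenspace} of $M\in G$. It is isomorphic to exactly one group
$$F=(\Q_\ell/\Z_\ell)^r\times\prod_{i=r+1}^n\Z/\ell^{\lambda_i}\Z\qquad(\lambda_{r+1}\geqslant\dots\geqslant\lambda_n\geqslant\lambda_{n+1}:=0)\,.$$
We describe $F$ by $r$ and by the vector $a\in\N^{n-r}$ of the differences $a_i:=\lambda_i-\lambda_{i+1}$. The measure of the set of $M\in G$ with $1$-Eigenspace $F$ is denoted by $\mu_{r,a}$, or by $\mu_a$ if $r=0$.

Call \emph{box} a product of subsets of $\N$, each of which is a singleton or a half-line. Lombardo and Perucca \cite[Theorem 1]{LP1} proved that, if $G$ is open in $\GL_2(\Z_\ell)$ or in the normalizer of one of its Cartan subgroups, then $\N^2$ splits into finitely many computable boxes $S$ on which $\mu_a=c_S\,\ell^{-(a_1+\dim(G)a_2)}$ with computable constants $c_S$. Our aim is to remove both the restriction on $n$ and the restriction on $G$.

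We write $G(m)$ for the reduction of $G$ modulo $\ell^m$. The Lie algebra $\fg$ and the level $n_0$ of $G$ are recalled in Section \ref{sec-level}. We say that $\fg$ is \emph{explicit} if it is given by a basis of matrices such that we can compute the $\ell$-adic digits of the entries and decide whether an integer polynomial vanishes at these entries. This is so, for instance, if the entries are algebraic numbers. A subset of $\N^d$ is \emph{simple} if it has the form $x_0+\N x_1+\dots+\N x_k$ with $x_1,\dots,x_k$ linearly independent.

\begin{thm}\label{main}
Let $G$ be any closed subgroup of $\GL_n(\Z_\ell)$, with Lie algebra $\fg$ and level $n_0$, and set $N:=n_0+2\lceil\log_\ell n\rceil+3$.
\begin{enumerate}
\item[(i)] For every $r$, the set $\N^{n-r}$ is a finite disjoint union of simple sets $S$, on each of which $\mu_{r,a}$ is given by a finite sum
\begin{equation}\label{shape}
\mu_{r,a}=\sum_j P_{S,j}(a)\cdot\ell^{-L_{S,j}(a)}\,.
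\end{equation}
Here the $P_{S,j}$ are polynomials over $\Q$ and the $L_{S,j}$ are affine functions with integer values on $S$.
\item[(ii)] The family $\{\mu_{r,a}\}$ depends only on $\fg$, $n_0$ and $G(N)$.
\item[(iii)] If $\fg$ is explicit, a finite procedure computes all the $S$, $P_{S,j}$ and $L_{S,j}$ from $\fg$, $n_0$ and $G(N)$.
\end{enumerate}
\end{thm}

We do not assume that $G$ is open in its Zariski closure, nor that $\fg$ is reductive. For the groups of main interest we can be more precise. By a \emph{Cartan subgroup} we mean the intersection of $\GL_n(\Z_\ell)$ with an \'etale subalgebra of $\Mat_n(\Q_\ell)$ of dimension $n$; arbitrary ramification is allowed. The theorem of Lombardo and Perucca is the case $n=2$ of the next result.

\begin{thm}\label{thm-GL}
Let $G$ be open in $\GL_n(\Z_\ell)$, respectively in the normalizer of a Cartan subgroup of $\GL_n(\Z_\ell)$. There is a partition of $\N^n$ into finitely many boxes $S$ on which, for some $c_S\in\Q$, we have
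$$\mu_a=c_S\cdot\ell^{-\sum_i i^2a_i}\,,\qquad\text{respectively}\qquad \mu_a=c_S\cdot\ell^{-\sum_i i\,a_i}\,.$$
\end{thm}

\begin{thm}\label{thm-GSp}
Let $G$ be open in $\GSp_{2g}(\Z_\ell)$, and set
$$D_k(a):=\sum_{i<k}i^2a_i+\sum_{i\geqslant k}\Big(\frac{i(i+1)}2+1\Big)a_i\,.$$
There is a partition of $\N^{2g}$ into finitely many boxes $S$ on which, for some $c_S,c_{S,k}\in\Q$, we have
$$\mu_a=c_S\,a_2\,\ell^{-D_2(a)}+\sum_{k=2}^{g+1}c_{S,k}\,\ell^{-D_k(a)}\,.$$
For $g=2$ this reads $\mu_a=(c_S\,a_2+c'_S)\cdot\ell^{-(a_1+4a_2+7a_3+11a_4)}$.
\end{thm}

\begin{thm}\label{thm-tori}
Suppose that $\fg$ consists of commuting semisimple matrices. There is a partition of $\N^n$ into finitely many boxes on which $\mu_a$ is a $\Q$-linear combination of functions $\ell^{-\sum_i d_ia_i}$ with integers $0\leqslant d_i\leqslant\min\{i,\dim G\}$.
\end{thm}

In these three theorems the boxes and the constants are computable whenever $\fg$ is explicit. Our last result shows that little room is left in Theorem \ref{main}.

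\begin{thm}\label{thm-sharp}\leavevmode
\begin{enumerate}
\item[(i)] Let $B(y)$ be a square matrix over $\Z_\ell[y_1,\dots,y_d]$. There exist $n$, $G$ and $r$ such that, for every finite group $F$ occurring as $\ker B(y)$, the $1$-Eigenspace is $(\Q_\ell/\Z_\ell)^r\times F$ on a set of measure
$(1-\ell^{-1})\operatorname{vol}\{y\in\Z_\ell^d:\ker B(y)\simeq F\}$.
\item[(ii)] For $G=\GSp_4(\Z_\ell)$ there is no finite partition of $\N^4$ on whose parts $\mu_a=c\,\ell^{-L(a)}$ with $c$ constant and $L$ affine.
\item[(iii)] The vanishing test in the definition of an explicit Lie algebra cannot be dispensed with in Theorem \ref{main}\,(iii).
\item[(iv)] If $n=\ell^k$ with $k\geqslant3$, Theorem \ref{main}\,(ii) fails with $n_0+\log_\ell n-3$ in place of $N$.
\end{enumerate}
\end{thm}

By (i), our problem contains the computation of every Igusa zeta function. Taking for $B$ the matrices $y_1\cdots y_d$, $y_1y_2^2$, $y^d$ and $\diag(y^3,y)$, we see in turn that \eqref{shape} must allow polynomials of any degree, several exponentials, congruence conditions, and directions that are not parallel to the axes. Between (iv) and our value of $N$ there remains a factor $2$ in front of the logarithm.

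The obstacle to Theorem \ref{main} is that $G$ is only an analytic manifold, to which the decision procedures for semialgebraic sets do not apply. Near the identity one may replace $M-I$ by $\log M$. We prove that a similar linearization is possible on the whole of $G$: the distribution of the $1$-Eigenspace is a finite average of the distributions of the kernel in affine lattices of matrices (Theorem \ref{thm-lin}). The resulting procedure uses exhaustive searches and is not meant to be efficient. For open subgroups of $\GL_n(\Z_\ell)$ and $\GSp_{2g}(\Z_\ell)$ we give direct formulas instead.

Several earlier works are close to ours. The mere existence of formulas as in Theorem \ref{main}\,(i) can be deduced from the theory of subanalytic integrals \cite{DvdD,Cluckers}, which is not effective. If $G$ is given as a semialgebraic set, Denef's method \cite{Denef} applies directly. Lombardo and Perucca \cite{LP2} consider the $1$-Eigenspace in any dimension and prove that a related density is rational, but they compute it only for elliptic curves. Rossmann \cite{Rossmann} uses the logarithm to count orbits of suitable pro-$\ell$ groups. The case $G=\GL_n(\Z_\ell)$ goes back to Friedman and Washington \cite{FW}. For symplectic and orthogonal groups the limit of large dimension is studied in \cite{Garton,LST,LY}, and the last two papers compare it with the limit of a linear model.

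The paper is organized as follows. Section \ref{sec-groups} collects facts on closed subgroups, and Section \ref{sec-lin} contains the linearization. In Section \ref{sec-affine} we evaluate measures in affine lattices, and in Section \ref{sec-orbits} we count orbits of linear and symplectic groups. The proofs of Theorems \ref{main} to \ref{thm-sharp} are completed in the last section.

\begin{rem}
Let $G$ be the image of the $\ell$-adic representation of an abelian variety over a number field. By the Chebotarev Density Theorem, $\mu_a$ is the density of the primes at which the $\ell$-part of the group of points of the reduction is the finite group described by $a$. Thus Theorem \ref{main} computes all these densities from a description of $G$, in any dimension. Theorem \ref{thm-GSp} covers the generic case and Theorem \ref{thm-tori} the case of complex multiplication.
\end{rem}

\section{Closed subgroups of $\GL_n(\Z_\ell)$}\label{sec-groups}

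\subsection{The Lie algebra and the level}\label{sec-level}
We write $T:=\Z_\ell^n$ and denote by $v$ the $\ell$-adic valuation; for a matrix it is the least valuation of the entries. If $\mathfrak h$ is a subspace of $\Mat_n(\Q_\ell)$ we set $\mathfrak h_s:=\{X\in\mathfrak h: v(X)\geqslant s\}$. For $s\geqslant2$ the exponential is an isometry from $\ell^s\Mat_n(\Z_\ell)$ onto $\Gamma_s:=I+\ell^s\Mat_n(\Z_\ell)$. Let $q$ be the exponent of $\GL_n(\Z/\ell^2\Z)$ and set $\kappa:=\lceil\log_\ell n\rceil+1$, so that
$$v(q)\leqslant\kappa\leqslant n\qquad\text{and}\qquad N=n_0+2\kappa+1\,.$$
For any $M\in\GL_n(\Z_\ell)$ we define $\log M:=q^{-1}\log(M^q)$.

The following facts are standard \cite{DDMS}. The $\Q_\ell$-span $\fg$ of $\log G$ is a Lie algebra. For $s\geqslant2$ the set $H_s:=\exp(\fg_s)$ is a group, whose Haar measure is the image of that of $\fg_s$. We have $G\cap\Gamma_s\subseteq H_s$, with equality for all large $s$. The \emph{level} $n_0$ is the least integer $\geqslant2$ from which on equality holds.

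Let $\cN$ be the normalizer of $\fg$ in $\GL_n(\Z_\ell)$. It contains $G$ and normalizes each $H_s$. Since $\Ad\circ\exp=\exp\circ\operatorname{ad}$, it has Lie algebra $\fn:=\{Y:[Y,\fg]\subseteq\fg\}$ and level $2$.

\begin{rem}\label{decide}
The first-order theory of the valued field $\Q_\ell$ is decidable \cite{AK}, and every formula is equivalent to a Boolean combination of conditions `$f=0$' and `$f$ is a $k$-th power' with $f$ an integer polynomial \cite{Macintyre}. Whether a non-zero number is a $k$-th power can be read off finitely many digits. So, if $\fg$ is explicit, we can decide every first-order sentence involving $\fg$. In particular we can compute the reductions of $\cN$, $\fg_s$ and $H_s$ modulo any power of $\ell$.
\end{rem}

\subsection{Hensel's Lemma}
Consider a function of one or more matrices of the form $\Phi(x)=\log(\gamma_0\exp(Y_1)\cdots\exp(Y_k))$, where $\gamma_0\in\Gamma_2$ and each $Y_i$ is, up to sign, the conjugate of one of the variables by a fixed element of $\GL_n(\Z_\ell)$. Then $\ell^{-2}\Phi(\ell^2x)$ is a convergent power series with integral coefficients, because this holds for $\ell^{-2}(\exp(\ell^2x)-1)$ and $\ell^{-2}\log(1+\ell^2x)$. Hence the linear part $L$ of $\Phi$ has integral coefficients, and for $v(x),v(x')\geqslant s\geqslant2$ we have
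\begin{equation}\label{error}
v\big(\Phi(x)-\Phi(x')-L(x-x')\big)\geqslant v(x-x')+s-2\,.
\end{equation}

\begin{lem}\label{hensel}
Let $L:\Lambda\to\Lambda'$ be a surjective linear map of $\Z_\ell$-lattices. Let $\Phi:\Lambda\to\Lambda'$ satisfy $\Phi(x)-\Phi(x')-L(x-x')\in\ell^{k+1}\Lambda'$ whenever $x-x'\in\ell^k\Lambda$. Then $\Phi$ is surjective and maps the Haar measure to the Haar measure.
\end{lem}
\begin{proof}
Write $\Lambda=\ker L\oplus\Lambda'$. On each coset of $\Lambda'$ the map $\Phi$ is an isometry into $\Lambda'$, so it is bijective modulo every power of $\ell$.
\end{proof}

\subsection{Slices for the conjugation action}
The next lemma is a quantitative form of the slice construction of Harish-Chandra and Luna.

\begin{lem}\label{slice}
Let $\gamma\in G$, let $Q\in\Z_\ell[t]$ satisfy $v(Q(1))\leqslant\rho$, and let $\fc$ be a subspace of $\fg$ containing $Q(\Ad\gamma^{-1})\fg$. Let $s\geqslant\max\{n_0,\rho+3\}$.
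\begin{enumerate}
\item[(i)] Every element of $\gamma H_{s+\rho}$ equals $h^{-1}\gamma\exp(Y)h$ for some $h\in H_s$ and $Y\in\fc_s$.
\item[(ii)] There is a lattice $\fc_{s+\rho}\subseteq\Lambda\subseteq\fc_s$ such that every bounded Borel class function $f$ on $G$ has the same average over $\gamma H_{s+\rho}$ as $f(\gamma\exp Y)$ has over $Y\in\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
For $(Z,Y)\in\fg_s\oplus\fc_s$ define $\Phi(Z,Y)\in\fg_s$ by
$$\gamma\exp\Phi(Z,Y)=\exp(-Z)\,\gamma\exp(Y)\exp(Z)\,.$$
With $\tau:=\Ad\gamma^{-1}$, its linear part is $L(Z,Y)=(1-\tau)Z+Y$. We have $Q(1)=Q(\tau)+(1-\tau)Q_1(\tau)$ with $Q_1\in\Z_\ell[t]$, so $L(\fg_s\oplus\fc_s)$ contains $\fg_{s+\rho}$. Let $\tilde\Lambda$ be the preimage of $\fg_{s+\rho}$ in $\fg_s\oplus\fc_s$. If $x,x'\in\tilde\Lambda$ and $x-x'\in\ell^k\tilde\Lambda$, the error term in \eqref{error} lies in $\fg$ and has valuation at least $2s+k-2\geqslant s+\rho+k+1$. So $\Phi$ maps $\tilde\Lambda$ to $\fg_{s+\rho}$, and Lemma \ref{hensel} applies. Both assertions follow, $\Lambda$ being the projection of $\tilde\Lambda$ to $\fc_s$.
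\end{proof}

As a first application we show that, up to conjugation, a coset of $H_{n_0}$ in $G$ can be recovered from its reduction modulo $\ell^N$. We set $\Gamma_\infty:=\{I\}$.

\begin{lem}\label{lift}
Let $\gamma\in G$ and $N\leqslant R\leqslant\infty$. If $M\in\cN$ satisfies $M\equiv\gamma\pmod{\ell^N}$ and $M^q\in H_2\Gamma_{R+\kappa}$, then $M$ is congruent modulo $\ell^R$ to an $\cN$-conjugate of an element of $\gamma H_{n_0}$.
\end{lem}
\begin{proof}
The element $\gamma^q$ lies in $H_2$, so it acts trivially on $\fn/\fg$. We may therefore apply Lemma \ref{slice} to the group $\cN$ with $Q=1+t+\dots+t^{q-1}$, $\rho=\kappa$, $s=N-\kappa$ and $\fc=\{Y\in\fn:\Ad(\gamma)Y-Y\in\fg\}$. Since $\cN$ normalizes the group $H_2\Gamma_{R+\kappa}$, we may assume $M=\gamma\exp Y$ with $Y\in\fc_s$. As $\fg$ is an ideal of $\fn$, the Baker--Campbell--Hausdorff formula gives $\exp(\Ad(\gamma^{-i})Y)\in H_2\exp(Y)$ for all $i$, whence $M^q\in H_2\exp(qY)$. Thus $\exp(qY)\in H_2\Gamma_{R+\kappa}$. It follows that $Y$ is congruent modulo $\ell^R$ to an element of $\fg$, and this element has valuation at least $s\geqslant n_0$.
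\end{proof}

\section{The linearization of the $1$-Eigenspace}\label{sec-lin}

\subsection{The eigenvalues close to $1$}
Set $\mathbb D:=\{z\in\overline{\Q}_\ell: v(z-1)\geqslant2\}$ and $\delta:=n^3+3$. For $M\in\GL_n(\Z_\ell)$ write $\Q_\ell^n=W\oplus W'$, where $W$ and $W'$ are $M$-stable and the eigenvalues of $M$ lie in $\mathbb D$ on $W$ and outside $\mathbb D$ on $W'$. Let $e(M)$ be the projector onto $W$. Let $w(M)$ act as $\sum_{i\geqslant0}(\log M)^i/(i+1)!$ on $W$ and as $M-I$ on $W'$. With the notation $A(e,X,w):=(eX+I-e)w$ we have
\begin{equation}\label{factor}
M-I=A\big(e(M),\log M,w(M)\big)\,.
\end{equation}

\begin{lem}\label{blocks}
Let $\gamma\in\GL_n(\Z_\ell)$, and set $e:=e(\gamma)$ and $w:=w(\gamma)$.
\begin{enumerate}
\item[(i)] There is a lattice $T\subseteq T'\subseteq\ell^{-\delta}T$, stable under $\gamma$ and $e$, such that $\gamma\equiv I\pmod{\ell^2}$ on $eT'$. We have $v(e)\geqslant-\delta$, $v(w)\geqslant-\delta$ and $v(w^{-1})\geqslant-2\delta$.
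\item[(ii)] If $Y$ commutes with $e$ and $v(Y)\geqslant4\delta$, then $e(\gamma\exp Y)=e$ and $w(\gamma\exp Y)\in w\Gamma_1$.
\item[(iii)] There is $Q\in\Z_\ell[t]$ with $v(Q(1))\leqslant\delta$ such that $Q(\Ad\gamma^{-1})Y$ commutes with $e$ for every matrix $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
For $z\in\mathbb D$ and $z'\notin\mathbb D$ we have $v(z-z')<2$. So the resultant of the characteristic polynomials of $\gamma$ on $W$ and on $W'$ has valuation at most $n^2/2$, whence $v(e)\geqslant-n^2/2$. By the Cayley--Hamilton Theorem the lattice
$$T':=\Big(\sum_{0\leqslant i<n}\ell^{-2i}(\gamma-I)^i\,eT\Big)\oplus(I-e)T$$
is as required. Computing the valuation of an endomorphism with respect to $T'$ rather than $T$ changes it by at most $\delta$. Since $v((i+1)!)\leqslant i$, the map $w$ is an automorphism of $eT'$. On $(I-e)T'$ we have $v(\det(\gamma-z))<2n$ for all $z\in\mathbb D$. Hence $w$ and $\ell^{2n}w^{-1}$ preserve $T'$, and (i) follows.

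In (ii), the matrix $\gamma\exp Y$ commutes with $e$ and is congruent to $\gamma$ modulo $\ell^{3\delta}$ on $T'$. So it satisfies the same congruence on $eT'$ and the same inequality on $(I-e)T'$, which gives $e(\gamma\exp Y)=e$. Moreover $w(\gamma\exp Y)\equiv w\pmod{\ell^{3\delta-1}}$ on $T'$, so $w^{-1}w(\gamma\exp Y)-I$ has valuation at least $3\delta-1-2n-\delta\geqslant1$.

For (iii), take the characteristic polynomial of $\Ad\gamma^{-1}$ on $\Hom(W,W')\oplus\Hom(W',W)$. It has at most $n^2/2$ roots, all of the form $(z/z')^{\pm1}$.
\end{proof}

\subsection{Main result}
An \emph{affine lattice} is a coset $\cA$ of a $\Z_\ell$-submodule of $\Mat_n(\Z_\ell)$. It carries a uniform probability measure, and we call $\nu_{\cA}(F)$ the measure of the set of its elements with kernel isomorphic to $F$. Write $\fg^e$ for the centralizer of $e$ in $\fg$, and set
$$n_1:=\max\{n_0,4\delta\}+2\delta\,,\qquad n_2:=n_1+2\delta\,.$$
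To $M\in G$ we attach the set
$$\cA(M):=\big\{A(e(M),X,w(M)):\ X\in\fg^{e(M)},\ X\equiv\log M\ (\mathrm{mod}\ \ell^{n_1})\big\}\,.$$
By \eqref{factor} and Lemma \ref{blocks}\,(i) it is an affine lattice containing $M-I$. We first show that $\nu_{\cA(M)}$ only depends on $\fg$ and on $M$ modulo $\ell^{n_2}$.

\begin{lem}\label{approx}
Let $M\in G$. From $M$ modulo $\ell^{n_2}$ we can compute rational matrices $X_0\equiv\log M\pmod{\ell^{n_1}}$ and $w_0\in w(M)\Gamma_1$. For every $M'\in\cN$ with $M'\equiv M\pmod{\ell^{n_2}}$, the set
$$\cA':=\big\{A(e(M'),X,w_0):\ X\in\fg^{e(M')},\ X\equiv X_0\ (\mathrm{mod}\ \ell^{n_1})\big\}$$
is an affine lattice with $\nu_{\cA'}=\nu_{\cA(M)}$.
\end{lem}
\begin{proof}
Set $e:=e(M)$ and $w:=w(M)$. Let $M'$ be any matrix congruent to $M$ modulo $\ell^{n_2}$. We apply Lemma \ref{slice}\,(i), with $Q$ from Lemma \ref{blocks}\,(iii), to the group $\GL_n(\Z_\ell)$, or to $\cN$ if $M'\in\cN$. By Lemma \ref{blocks}\,(ii) we obtain $h\in\Gamma_{n_1+\delta}$, lying in $\cN$ in the second case, such that $e(M')=h^{-1}eh$ and $w(M')\in h^{-1}w\Gamma_1$. By Lemma \ref{blocks}\,(i) we have $w^{-1}hw\in\Gamma_1$, so $w(M')\in w\Gamma_1$. Also $\log M'\equiv\log M\pmod{\ell^{n_2-\kappa}}$. Taking for $M'$ an integer matrix, we find $X_0$ and $w_0$ by approximating $\log M'$ modulo $\ell^{n_1}$ and $w(M')$ modulo $\ell^{2\delta+1}$.

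Now let $M'\in\cN$. Conjugation by $h$ maps $\fg^{e(M')}$ onto $\fg^e$ and fixes the class of $\log M$ modulo $\ell^{n_1}$. We have $h\,A(e(M'),X,w_0)=A(e,hXh^{-1},hw_0)$ and $hw_0=wu$ with $u\in\Gamma_1$. Thus $h\cA'=\cA(M)u$.
\end{proof}

\begin{thm}\label{thm-lin}
Let $C$ be a coset of $H_{n_0}$ in $G$. For every $F$, the proportion of the elements of $C$ with $1$-Eigenspace isomorphic to $F$ is the average of $\nu_{\cA(M)}(F)$ over $M\in C$.
\end{thm}
\begin{proof}
Set $s:=n_1-2\delta$. It suffices to prove the statement for each coset $\gamma H_{s+\delta}$ with $\gamma\in G$. Set $e:=e(\gamma)$, $w:=w(\gamma)$ and $\fc:=\fg^e$. We are comparing the averages of two class functions. By Lemmas \ref{slice}\,(ii) and \ref{blocks}\,(iii) we may compute them over $M=\gamma\exp Y$, where $Y$ is uniformly distributed in a lattice $\fc_{s+\delta}\subseteq\Lambda\subseteq\fc_s$.

By Lemma \ref{blocks}\,(ii) we have $e(M)=e$, and replacing $w(M)$ by $w$ does not change the isomorphism class of any kernel. So the first average is the probability that $A(e,\log M,w)$ has kernel $F$. The second is the same probability after translating $e\log M$ by an independent uniform element of $e\fc_{n_1}$. Hence it suffices to prove the following claim: \emph{$e\log M$ is uniformly distributed in a coset of a lattice containing $e\fc_{n_1}$.}

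Set $\Psi(Y):=\log(\gamma\exp Y)$ and let $L$ be its linear part. Since $(\gamma\exp Y)^q$ is $\gamma^q$ times a product of exponentials of conjugates of $Y$, the estimate \eqref{error} applies to $q\Psi$. For $Y\in\fc_s$ the matrix $\gamma\exp Y$ lies in $G$ and commutes with $e$, so $\Psi(Y)\in\fc$. It follows that $L(\fc_0)\subseteq\fc_{-\kappa}$.

By Lemma \ref{blocks}\,(i), the map $Z\mapsto\log(\gamma|_W\exp Z)$ is an isometry of $\ell^2\operatorname{End}(eT')$, so its linear part $L_1$ is an isometry too. For $Y\in\fc$ we have $L_1(eY)=eL(Y)$. Thus $L_1$ preserves $e\fc$, its determinant on this space is a unit, and $L_1(e\fc_0)\subseteq e\fc_{-\kappa}$. As $n^2\kappa\leqslant\delta$, Cramer's rule gives $L_1(e\fc_0)\supseteq e\fc_\delta$. The lattice $\Lambda':=eL(\Lambda)$ therefore contains $e\fc_{s+2\delta}=e\fc_{n_1}$.

Finally, let $Y,Y'\in\Lambda$ with $Y-Y'\in\ell^k\Lambda$. Then $\Psi(Y)-\Psi(Y')-L(Y-Y')$ lies in $\fc$ and has valuation at least $2s+k-2-\kappa\geqslant n_1+k+1$, so its product with $e$ lies in $\ell^{k+1}\Lambda'$. The claim follows from Lemma \ref{hensel}, applied to $Y\mapsto e\Psi(Y)-e\Psi(0)$.
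\end{proof}

\section{Measures in affine lattices}\label{sec-affine}

\subsection{The general case}
We use three facts about Presburger sets, that is, the sets definable in $(\Z,+,\leqslant)$. The theory of this structure is decidable. Every Presburger subset of $\N^d$ is a finite disjoint union of simple sets \cite{ES}, and by decidability such a decomposition can be found by search. Finally, let $\Sigma$ be a Presburger set of pairs $(a,k)$ and let $L$ be an affine function with integer coefficients. If the sums $\sum_{k:(a,k)\in\Sigma}\ell^{-L(k)}$ converge, then as a function of $a$ they lie in the $\Q$-algebra generated by the functions $\beta$ and $\ell^\beta$, where $\beta$ is integer-valued and affine on the parts of a finite Presburger partition; see \cite{Denef} and \cite[Section 4.5]{CL}. The functions in this algebra are exactly those described in Theorem \ref{main}\,(i).

The next result is obtained by making the method of Igusa and Denef \cite{Igusa,Denef} effective. We write an affine lattice as the image of $A(y):=A_0+\sum_{i=1}^d y_iA_i$, where $y\in\Z_\ell^d$ and $d:=n^2$, and we regard $\nu_\cA$ as a function of $(r,a)$.

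\begin{prop}\label{integrate}\leavevmode
\begin{enumerate}
\item[(i)] For every affine lattice $\cA$ and every $r$, the function $\nu_\cA(r,a)$ has the shape described in Theorem \ref{main}\,(i), and $\sum_a\nu_\cA(r,a)t^a$ is a rational function.
\item[(ii)] Let $\fg$ be explicit. Suppose that a given first-order formula involving $\fg$ defines a non-empty set of tuples $(A_0,\dots,A_d)$ which all have the same $\nu_\cA$. Then the rational functions in (i) can be computed.
\end{enumerate}
\end{prop}
\begin{proof}
Call \emph{chart} an injective, strictly differentiable, semialgebraic map $\theta:(\Z_\ell\setminus\{0\})^d\to\Z_\ell^d$ with the following property: the Jacobian determinant of $\theta$, and each minor of $A(\theta(x))$ that is not identically zero, has valuation $b_0+\sum_i b_iv(x_i)$ for some $b_i\in\N$. These integers, with the list of vanishing minors, are the \emph{numerical data} of the chart. By the change of variables formula they determine the measure of its image. An \emph{atlas} is a finite set of charts whose images are disjoint and have total measure one.

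An atlas exists. Indeed, let $f$ be the product of the non-zero minors of $A(y)$. By \cite{Hironaka} there are a smooth variety $X$ over $\Q_\ell$ and a proper morphism $\pi:X\to\mathbb A^d$, which is an isomorphism over $f\neq0$, such that near each rational point both $f\circ\pi$ and the Jacobian of $\pi$ are units times monomials in suitable \'etale coordinates. The same then holds for the factors of $f$. We cover the compact set $\pi^{-1}(\Z_\ell^d)$ by finitely many coordinate balls on which the units have constant valuation, and we subdivide them to make them disjoint. Translating and rescaling the coordinates gives an atlas.

On a chart, the sum of the $i$ smallest exponents of $\ker A(\theta(x))$ is the least valuation of a minor of size $i$. So $r$ is constant, and $a$ is a Presburger function of $k:=(v(x_1),\dots,v(x_d))$. The image of the set of points with given $k$ has measure $(1-\ell^{-1})^d\ell^{-L(k)}$, where $L$ is affine with positive linear coefficients. This gives the shape of $\nu_\cA$. Decomposing $\N^d$ into simple sets on which $a$ is affine and summing geometric series, we obtain the generating series as a rational function which is computable from the numerical data.

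For (ii), enumerate all finite lists of formulas with free parameters, together with numerical data of total measure one. For each of them consider the statement that, for some tuple in the given set and some values of the parameters, the formulas define charts with these data and with disjoint images. This is a first-order sentence, which we decide by Remark \ref{decide}. The search ends because an atlas exists.
\end{proof}

\subsection{Commuting semisimple matrices}

\begin{lem}\label{flags}
Let $\fa$ be a space of commuting semisimple endomorphisms of a $\Q_\ell$-vector space $W$, such that no non-zero vector is killed by $\fa$. Let $U\subseteq\fa$ be compact and open, with measure one, and let $\Omega$ be a neighbourhood of the identity in $\GL(W)$. Up to a set of measure zero, $U$ is the disjoint union of finitely many families $(U_k)_{k\in\N^p}$, each of the following form. There are an $\fa$-stable decomposition $W=E_0\oplus\dots\oplus E_p$ with $E_1,\dots,E_p$ non-zero, an element $B\in\GL(W)$ and $c\in\Q$ such that
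$$U_k\subseteq\Delta_kB\,\Omega\qquad\text{and}\qquad\operatorname{vol}(U_k)=c\cdot\ell^{-\sum_j k_j\dim(\fa|_{W_j})}\,.$$
Here $W_j:=E_j\oplus\dots\oplus E_p$, and $\Delta_k$ acts on $E_j$ as $\ell^{k_1+\dots+k_j}$.
\end{lem}
\begin{proof}
We use induction on $\dim W$, the case $W=0$ being trivial. By compactness, and because two balls are nested or disjoint, it suffices to treat all small enough balls around a given $X_0\in\fa$.

If $X_0\neq0$, then $W$ is the direct sum of the image $E\neq0$ and of the null space $E'$ of $X_0$, and both are $\fa$-stable. On a small ball, $X|_E$ is $X_0|_E$ times an element close to the identity, while $X|_{E'}$ is uniformly distributed in a lattice of $\fa|_{E'}$. We apply the induction hypothesis to $E'$ and add $E$ to $E_0$.

If $X_0=0$, then $U\setminus\{0\}$ is the disjoint union of the sets $\ell^k(U\setminus\ell U)$. The previous case decomposes $U\setminus\ell U$ into families with $E_0\neq0$. Multiplication by $\ell^k$ scales measures by $\ell^{-k\dim\fa}$, so we take $k$ as the new first coordinate and $0$ as the new $E_0$.
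\end{proof}

\begin{prop}\label{toral}
Suppose that $\fg$ consists of commuting semisimple matrices. Let $M\in G$, set $e:=e(M)$, and view $\fa:=e\fg^e$ as acting on the image $W$ of $e$. Then $\nu_{\cA(M)}(0,a)$ is a finite sum of functions that are supported on a box and have there the form
$$c\cdot\ell^{-\sum_j\dim(\fa|_{W_j})\,a_{\dim W_j}}\,,$$
where $c\in\Q$ and $W_1\supsetneq\dots\supsetneq W_p$ are non-zero $\fa$-stable subspaces of $W$.
\end{prop}
\begin{proof}
The elements of $\cA(M)$ are the matrices $(X+I-e)w$, where $w:=w(M)$ and $X$ runs through a coset $U$ of a lattice in $\fa$. If $\fa$ kills a non-zero vector of $W$, all kernels are infinite. Otherwise, extend the elements of $\GL(W)$ by the identity on $W'$, and apply Lemma \ref{flags} with $\Omega$ so small that $w^{-1}\Omega w\subseteq\Gamma_1$. On $U_k$ the kernel is then isomorphic to that of $\Delta_kBw$. The sum of its $i$ smallest exponents is $v(\bigwedge^i(\Delta_kBw))$.

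Let $\sigma_i(k)$ be the sum of the $i$ smallest valuations of the eigenvalues of $\Delta_k$. In a fixed basis $\ell^{-\sigma_i(k)}\bigwedge^i\Delta_k$ is diagonal. Its entries are powers of $\ell$ whose exponents are linear forms in $k$ with non-negative coefficients, and one entry is $1$. Hence the integer $v(\bigwedge^i(\Delta_kBw))-\sigma_i(k)$ extends continuously to the compact space $(\N\cup\{\infty\})^p$, so it is constant on each of finitely many boxes. On such a box we have $a_{\dim W_j}=k_j+\mathrm{const}$ for all $j$, and the other coordinates of $a$ are constant. The statement follows.
\end{proof}

\section{The number of orbits on frames}\label{sec-orbits}

\subsection{From orbits to measures}
Let $F$ be a finite abelian $\ell$-group with non-zero exponents $\lambda_1\geqslant\dots\geqslant\lambda_p$. An \emph{$F$-frame} is a tuple $(x_1,\dots,x_p)$ with $x_i\in T/\ell^{\lambda_i}T$ which is linearly independent modulo $\ell$. Let $O(F)$ be the number of $G$-orbits of $F$-frames; it is zero for $p>n$. The following formula is a case of the moment inversion of Sawin and Wood \cite{SW}, and we include the short proof.

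\begin{lem}\label{invert}
For $\xi\in\Ext(F,\F_\ell^k)$ let $F_\xi$ be the corresponding extension. If $F$ is described by $a\in\N^n$, we have
\begin{equation}\label{inversion}
\#\Aut(F)\cdot\mu_a=\sum_{k=0}^n\frac{(-1)^k\,\ell^{-pk}}{\prod_{i=1}^k(\ell^i-1)}\sum_{\xi\in\Ext(F,\F_\ell^k)}O(F_\xi)\,.
\end{equation}
\end{lem}
\begin{proof}
Let $X$ be the cokernel of the transpose of $M-I$ on $T$. The surjections from $X$ onto a finite group $F'$ correspond to the $F'$-frames fixed by $M$, so by Burnside's Lemma the average of $\#\Sur(X,F')$ over $G$ is $O(F')$. If $K$ is the kernel of a surjection $X\to F$, the Gaussian binomial theorem shows that $\sum_k(-1)^k\#\Sur(K,\F_\ell^k)/\prod_{i\leqslant k}(\ell^i-1)$ is $1$ for $K=0$ and $0$ otherwise. Giving a surjection $X\to F$ and a surjection from its kernel onto $\F_\ell^k$ amounts to giving $\xi$ and a surjection $X\to F_\xi$, up to the free action of the group $\Hom(F,\F_\ell^k)$ of order $\ell^{pk}$. We conclude by summing over $\Sur(X,F)$ and averaging over $G$.
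\end{proof}

\begin{rem}\label{shift}
An element $\xi$ is a list of $p$ vectors $\xi_j\in\F_\ell^k$. The exponents of $F_\xi$ are obtained by adding $1$ to $\lambda_j$ whenever $\xi_j$ is not in the span of $\xi_1,\dots,\xi_{j-1}$, and by appending $k-\operatorname{rank}\xi$ exponents equal to $1$. So, if $F_\xi$ has at most $n$ cyclic factors, it is described by $a+\varepsilon$, where $\varepsilon\in\{-1,0,1\}^n$ depends only on $\xi$ and on the set $\{i:a_i=0\}$. By the classical formula for the number of automorphisms, the ratio $\#\Aut(F)/\ell^{\sum_i i^2a_i}$ also depends only on this set.
\end{rem}

\subsection{Linear and symplectic groups}
Fix $m\geqslant1$. For an $F$-frame $x$ let $\bar x$ be the tuple of the reductions of $x_i$ modulo $\ell^{\min\{m,\lambda_i\}}$. If $T$ has a perfect alternating form, set $\omega_{ij}:=\langle x_i,x_j\rangle\in\Z/\ell^{\lambda_j}\Z$ for $i<j$. The next lemma refines the use of Witt's Theorem in \cite{Garton}.

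\begin{lem}\label{witt}
The orbits of $\Gamma_m$ on $F$-frames are classified by $\bar x$. Those of $\Sp_{2g}(\Z_\ell)\cap\Gamma_m$ are classified by the pairs $(\bar x,\omega)$, which are only subject to the conditions $\omega_{ij}\equiv\langle\bar x_i,\bar x_j\rangle\pmod{\ell^{\min\{m,\lambda_j\}}}$.
\end{lem}
\begin{proof}
Two frames with the same $\bar x$ can be lifted and extended to bases $(y_j)$ and $(y'_j)$ of $T$ that are congruent modulo $\ell^m$. This proves the first assertion. If the frames also have the same $\omega$, then $\langle y_i,y_j\rangle\equiv\langle y'_i,y'_j\rangle$ modulo $\ell^{\max\{m,\lambda_j\}}$ for all $i<j$, where $\lambda_j=0$ for $j>p$. The map $y\mapsto(\langle y'_i,y\rangle)_{i<j}$ is onto $\Z_\ell^{j-1}$. So for $j=2,3,\dots$ in turn we can correct $y'_j$ by an element of $\ell^{\max\{m,\lambda_j\}}T$ to turn these congruences into equalities. Then $y_j\mapsto y'_j$ lies in $\Sp_{2g}(\Z_\ell)\cap\Gamma_m$ and maps one frame to the other. Successive corrections by elements of $\ell^{\min\{m,\lambda_j\}}T$ show in the same way that every pair satisfying the conditions occurs.
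\end{proof}

Suppose that $G\subseteq\GSp_{2g}(\Z_\ell)$ contains $\GSp_{2g}(\Z_\ell)\cap\Gamma_m$. Write $\chi$ for the multiplier and set $z^+:=\max\{z,0\}$. For $\bar M\in G(m)$ and $u\geqslant0$, let $\pi(\bar M,u)$ be the measure of the set of lifts $M\in G$ of $\bar M$ with $v(\chi(M)-1)=u$. Then $\#G(m)\cdot\pi(\bar M,u)$ equals $1$ if $u=v(\chi(\bar M)-1)<m$, it equals $(1-\ell^{-1})\ell^{m-u}$ if $\chi(\bar M)=1$ and $u\geqslant m$, and it is zero otherwise. Let $\phi(\bar M,u)$ be the number of reductions $\bar x$ of $F$-frames that are fixed by $\bar M$ and satisfy
\begin{equation}\label{isotropy}
\langle\bar x_i,\bar x_j\rangle\equiv0\pmod{\ell^{\min\{m,(\lambda_j-u)^+\}}}\qquad\text{for all $i<j$}\,.
\end{equation}

\begin{prop}\label{orbits}
With the above notation we have
$$O(F)=\sum_{u\geqslant\lambda_{g+1}}\ \sum_{\bar M\in G(m)}\pi(\bar M,u)\,\phi(\bar M,u)\cdot\ell^{\sum_j(j-1)\min\{u,(\lambda_j-m)^+\}}\,.$$
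\end{prop}
\begin{proof}
By Lemma \ref{witt} and Burnside's Lemma, $O(F)$ is the average over $M\in G$ of the number of pairs fixed by $(\bar x,\omega)\mapsto(M\bar x,\chi(M)\omega)$. If $v(\chi(M)-1)=u$, then $\omega$ is fixed exactly when each $\omega_{ij}$ is divisible by $\ell^{(\lambda_j-u)^+}$. This is compatible with the conditions of Lemma \ref{witt} if and only if \eqref{isotropy} holds, and it then leaves $\ell^{\min\{u,(\lambda_j-m)^+\}}$ choices for $\omega_{ij}$. For $u<\lambda_{g+1}$, condition \eqref{isotropy} would give an isotropic subspace of $\F_\ell^{2g}$ of dimension $g+1$, so these terms vanish.
\end{proof}

\section{Proofs of the results stated in the Introduction}

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{thm-lin} and Lemma \ref{approx}, the family $\mu_{r,a}$ is the average of $\nu_{\cA(M)}(r,a)$ over a set of representatives $M$ of $G(n_2)$. So (i) follows from Proposition \ref{integrate}\,(i).

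For (ii), let $G'$ be a second group with the same $\fg$, $n_0$ and $G(N)$. In both groups the cosets of $H_{n_0}$ are indexed by $G(n_0)$, and corresponding cosets contain elements $\gamma\in G$ and $\gamma'\in G'$ that are congruent modulo $\ell^N$. We have $\gamma'\in\cN$ and $(\gamma')^q\in H_2$. By Lemma \ref{lift} with $R=\infty$ the two cosets are conjugate under $\cN$, so the $1$-Eigenspace has the same distribution on them.

For (iii) we treat one coset $\gamma H_{n_0}$ at a time, knowing $\gamma$ modulo $\ell^N$.
\begin{enumerate}
\item We search the finite group $\cN(n_2+\kappa)$ for a class satisfying the hypotheses of Lemma \ref{lift} with $R=n_2$. This is possible by Remark \ref{decide}, and the class of $\gamma$ is a solution. Multiplying by $H_{n_0}$, we obtain the reduction modulo $\ell^{n_2}$ of a coset $C=h^{-1}\gamma H_{n_0}h$ with $h\in\cN$. It lies in the group $h^{-1}Gh$, which has Lie algebra $\fg$ and level $n_0$.
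\item For each class $M$ of $C$ modulo $\ell^{n_2}$ we compute $X_0$ and $w_0$ as in Lemma \ref{approx}. Consider the tuples $(A_0,\dots,A_d)$ that describe the affine lattice $\cA'$ of that lemma for some $M'\in\cN$ in this class. They form a non-empty set. It is defined by a first-order formula involving $\fg$, because $e(M')$ is singled out among the idempotents commuting with $M'$ by conditions on Newton polygons. So Proposition \ref{integrate}\,(ii) computes the generating series of $\nu_{\cA(M)}$.
\item Averaging over the classes and over the cosets, by Theorem \ref{thm-lin} we obtain the rational functions $\sum_a\mu_{r,a}t^a$.
\end{enumerate}
Finally, we enumerate all partitions of $\N^{n-r}$ into simple sets, together with formulas \eqref{shape}. Each candidate has a computable rational generating series, which we compare with the true one. By (i) the search ends. \qed

\medskip
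The last search may be restricted to the formulas allowed in Theorems \ref{thm-GL} to \ref{thm-tori}. So these formulas are computable as soon as they are known to exist.

\subsection{The special cases}

\begin{proof}[Proof of Theorem \ref{thm-tori}]
The family $\mu_a$ is a finite average of families $\nu_{\cA(M)}(0,a)$. We apply Proposition \ref{toral} and pass to a common refinement of the boxes. The dimension of $\fa|_{W_j}$ is at most $\dim G$, and it is at most $\dim W_j$ because $\fa$ is diagonalizable over $\overline\Q_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-GL}]
If $G$ contains $\Gamma_m$, by Lemma \ref{witt} the number $O(F)$ only depends on the numbers $\min\{\lambda_i,m\}$. By Remark \ref{shift}, the right-hand side of \eqref{inversion} is then constant on each box where every $a_i$ either is fixed or runs through the integers greater than $m$. This proves the first assertion.

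Now let $G$ be open in the normalizer of a Cartan subgroup, so that $\fg$ is an \'etale algebra of dimension $n$. By Proposition \ref{toral} it suffices to show that $\dim(\fa|_{W_j})=\dim W_j$. Over $\overline\Q_\ell$ we may suppose that $\fg$ consists of all diagonal matrices, and then $M\in G$ is a monomial matrix. On the span of one cycle of the underlying permutation, the eigenvalues of $M$ are simple and their ratios are roots of unity. Since $\mathbb D$ is a torsion-free group, at most one of them lies in $\mathbb D$. The projector onto this span belongs to $\fg$ and commutes with $M$, hence with $e(M)$. So $\fa$ contains all endomorphisms that are diagonal in a certain basis of $W$, and being commutative it contains no others. Thus $W_j$ is a coordinate subspace, and we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-GSp}]
Write the term of index $u$ in Proposition \ref{orbits} as $C(u)\,\ell^{h(u)}$, where
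$$h(u):=-u+\sum_j(j-1)\min\{u,\lambda_j\}\,.$$
The rational number $C(u)$ depends on $u$ and $F$ only through $\min\{u,m\}$, the numbers $\min\{\lambda_j,m\}$, and the numbers $\min\{(\lambda_j-u)^+,m\}$ for $j\geqslant2$. The function $h$ has slope $\binom k2-1$ between $\lambda_{k+1}$ and $\lambda_k$, it has slope $-1$ beyond $\lambda_2$, and
$$h(\lambda_k)=\sum_{i\geqslant k}\Big(\binom i2-1\Big)a_i=\sum_i i^2a_i-D_k(a)\,.$$
Consider a box on which each $a_i$ either is fixed or runs through the integers greater than $2m$. Any sum of some of the $a_i$ is then constant or always greater than $2m$. We split the range of $u$ into the intervals $[\lambda_{k+1},\lambda_k)$ for $2\leqslant k\leqslant g$ and the half-line $[\lambda_2,\infty)$.

\emph{An interval with $a_k$ fixed.} For each $0\leqslant i<a_k$ the number $C(\lambda_{k+1}+i)$ is constant on the box. So the contribution is a constant times $\ell^{h(\lambda_{k+1})}$.

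\emph{An interval with $a_k>2m$ variable.} Each of the first $m$ and of the last $m$ values of $C$ is constant on the box, and all the others equal one and the same constant. Summing a geometric progression, for $k\geqslant3$ we get a linear combination of $\ell^{h(\lambda_k)}$ and $\ell^{h(\lambda_{k+1})}$. For $k=2$ the ratio is $1$, and we get a linear combination of $\ell^{h(\lambda_2)}$ and $a_2\ell^{h(\lambda_2)}$.

\emph{The half-line.} Each number $C(\lambda_2+i)$ is constant on the box, and it is independent of $i$ for $i\geqslant m$. So the contribution is a constant times $\ell^{h(\lambda_2)}$.

Thus, on the box, $O(F)$ lies in the $\Q$-span of $a_2\ell^{h(\lambda_2)}$ and of the $\ell^{h(\lambda_k)}$ for $2\leqslant k\leqslant g+1$. This space of functions of $a$ is stable under translations. We conclude by Lemma \ref{invert} and Remark \ref{shift}, after replacing the bound $2m$ by $2m+1$.
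\end{proof}

\subsection{Proof of Theorem \ref{thm-sharp}}

\emph{Proof of (i):} The matrices
$$\begin{pmatrix}f+f_1f_2&0\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}f&f_1\\-f_2&1\end{pmatrix}$$
are related by elementary operations. Using this repeatedly (Higman's trick), we replace $B$ by a larger matrix $A_0+\sum_i y_iA_i$, say of size $p$, without changing the kernel for any $y$. As in \cite[Section 2.2]{Rossmann} we turn a module of matrices into a unipotent group: let $G$ consist of the matrices
$$\begin{pmatrix}I&C\\0&I\end{pmatrix}\,,\qquad C=\diag\Big(\sum_{i=0}^d y_iA_i,\ y_0I_{p+1}\Big)\,,\qquad y_0,\dots,y_d\in\Z_\ell\,.$$
The $1$-Eigenspace is $(\Q_\ell/\Z_\ell)^{2p+1}\times\ker C$. If $\ell\mid y_0$, the $\ell$-torsion of $\ker C$ has dimension greater than $p$, so $\ker C\not\simeq F$. If $y_0$ is a unit, then $\ker C\simeq\ker B(y/y_0)$, and $y/y_0$ is uniformly distributed in $\Z_\ell^d$.

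\emph{Proof of (ii):} We evaluate \eqref{inversion} for $F=(\Z/\ell^b\Z)^2$ with $b\geqslant1$. By Lemma \ref{witt} for $m=1$ and by Witt's Theorem over $\F_\ell$, the $G$-orbits of frames of length $p$ correspond to the $\Z_\ell^\times$-orbits of those $\omega$ whose reduction modulo $\ell$ has rank at least $2(p-2)$. Let $O_j(c)$ be their number for the exponents $(c',c,1,\dots,1)$, with $c'\geqslant c\geqslant1$ and $j$ final ones. Distinguishing whether $\omega_{12}$ is a unit, a non-zero multiple of $\ell$, or zero, we find
\begin{gather*}
O_0(c)=c+1\,,\qquad O_1(c)=\ell^2+(c-1)(\ell^2-1)+(\ell+1)\,,\\ O_2(c)=\ell^2(\ell-1)\,O_1(c)\,.
\end{gather*}
If $\xi$ has rank $\rho$, then $F_\xi$ has $j=k-\rho$, and it has $c=b$ for $\rho\leqslant1$ and $c=b+1$ for $\rho=2$. Counting matrices of given rank, the total weight of the pair $(\rho,j)$ in \eqref{inversion} is $\alpha_\rho\beta_j$, where
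$$\alpha=\Big(1,\,-\frac{\ell+1}{\ell^2},\,\frac1{\ell^3}\Big)\,,\qquad\beta=\Big(1,\,-\frac1{\ell^2(\ell-1)},\,\frac1{\ell^4(\ell-1)(\ell^2-1)}\Big)\,.$$
We have $\sum_j\beta_jO_j(c)=(1-\ell^{-1})c+1-(\ell+2)/(\ell^3-\ell)$ and $\#\Aut(F)=\ell^{4b}\sum_\rho\alpha_\rho$. This gives
$$\mu_{(0,b,0,0)}=\Big(\frac{\ell-1}{\ell}\,b+1-\frac1{\ell(\ell-1)}\Big)\cdot\ell^{-4b}\,,$$
which agrees with any single exponential for only finitely many $b$.

\emph{Proof of (iii):} For $\alpha\in\ell\Z_\ell$ let $\fg=\{\diag(x,y,x+\alpha y)\}$ and $G=\exp(\fg_2)$. The level is $2$, and the digits of $\alpha$ give those of a basis of $\fg$ as well as every $G(m)$. The exponents of the $1$-Eigenspace are $v(x)$, $v(y)$ and $v(x+\alpha y)$. They are pairwise distinct on a set of positive measure if and only if $\alpha\neq0$. So a procedure as in Theorem \ref{main}\,(iii) decides whether $\alpha$ vanishes, and $\alpha$ may be taken to be a suitable multiple of any polynomial in the given entries.

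\emph{Proof of (iv):} Let $\sigma$ generate a cyclic group of order $n=\ell^k$, and let $J$ be the augmentation ideal of its group ring over $\Z_\ell$. For $t\in\Z_\ell$ define $M_t$ on $J\oplus\Z_\ell$ by $M_t(x,z):=(\sigma x+tz(\sigma-1),z)$. It generates a group $G_t$ of order $n$, which has $\fg=0$ and level $2$. Since $J/J^2$ is cyclic of order $\ell^k$ and generated by $\sigma-1$, the generators of $G_t$ have $1$-Eigenspace $\Q_\ell/\Z_\ell\times\Z/\ell^{\min\{k,v(t)\}}\Z$. The other elements have $r>1$. So the groups with $t=0$ and $t=\ell^{k-1}$ have different families $\mu_{r,a}$, although they agree modulo $\ell^{k-1}$, and $k-1=n_0+\log_\ell n-3$. \qed

\begin{thebibliography}{99}

\bibitem{AK} J.~Ax and S.~Kochen, Diophantine problems over local fields II, \emph{Amer. J. Math.} 87 (1965), 631--648.

\bibitem{Cluckers} R.~Cluckers, Analytic $p$-adic cell decomposition and integrals, \emph{Trans. Amer. Math. Soc.} 356 (2004), 1489--1499.

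\bibitem{CL} R.~Cluckers and F.~Loeser, Constructible motivic functions and motivic integration, \emph{Invent. Math.} 173 (2008), 23--121.

\bibitem{Denef} J.~Denef, On the evaluation of certain $p$-adic integrals, in \emph{S\'eminaire de th\'eorie des nombres, Paris 1983--84}, Progr. Math. 59, Birkh\"auser, 1985, 25--47.

\bibitem{DvdD} J.~Denef and L.~van den Dries, $p$-adic and real subanalytic sets, \emph{Ann. of Math.} 128 (1988), 79--138.

\bibitem{DDMS} J.~D. Dixon, M.~P.~F. du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, second edition, Cambridge University Press, 1999.

\bibitem{ES} S.~Eilenberg and M.~P. Sch\"utzenberger, Rational sets in commutative monoids, \emph{J. Algebra} 13 (1969), 173--191.

\bibitem{FW} E.~Friedman and L.~C. Washington, On the distribution of divisor class groups of curves over a finite field, in \emph{Th\'eorie des nombres (Qu\'ebec, 1987)}, de Gruyter, 1989, 227--239.

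\bibitem{Garton} D.~Garton, Random matrices, the Cohen--Lenstra heuristics, and roots of unity, \emph{Algebra Number Theory} 9 (2015), 149--171.

\bibitem{Hironaka} H.~Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero, \emph{Ann. of Math.} 79 (1964), 109--326.

\bibitem{Igusa} J.~Igusa, \emph{An introduction to the theory of local zeta functions}, American Mathematical Society and International Press, 2000.

\bibitem{LY} J.~Lee and M.~Yu, Cokernels of random $p$-adic orthogonal matrices and their linearizations, arXiv:2609.26404.

\bibitem{LST} M.~Lipnowski, W.~Sawin and J.~Tsimerman, Cohen--Lenstra heuristics and bilinear pairings in the presence of roots of unity, arXiv:2007.12533.

\bibitem{LP1} D.~Lombardo and A.~Perucca, The $1$-eigenspace for matrices in $\GL_2(\Z_\ell)$, arXiv:1612.02845.

\bibitem{LP2} D.~Lombardo and A.~Perucca, Reductions of points on algebraic groups, arXiv:1612.02847.

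\bibitem{Macintyre} A.~Macintyre, On definable subsets of $p$-adic fields, \emph{J. Symbolic Logic} 41 (1976), 605--610.

\bibitem{Rossmann} T.~Rossmann, The average size of the kernel of a matrix and orbits of linear groups, arXiv:1704.02668.

\bibitem{SW} W.~Sawin and M.~M. Wood, The moment problem for random objects in a category, arXiv:2210.06279.

\end{thebibliography}

\end{document}
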